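\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}\newcommand{\LL}{\mathcal L}\newcommand{\MM}{\mathcal M}
\newcommand{\CS}{\mathcal S}\newcommand{\II}{\mathcal I}\newcommand{\TT}{\mathcal T}
\newcommand{\mm}{\mathbf m}\newcommand{\nn}{\mathbf n}\newcommand{\hh}{\mathbf h}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\un}{\mathrm U}\newcommand{\Her}{\mathrm{Her}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\diag}{\operatorname{diag}}
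\newcommand{\res}{\operatorname{res}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{The basis problem for Hermitian modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the span of the degree $n$ theta series of positive definite Hermitian lattices of rank $m>3n$ and arbitrary level, over any imaginary quadratic field. It consists of the modular forms of that weight and level which satisfy one explicit condition at the boundary. In particular it contains every cusp form, and every classical form of level one is a combination of theta series of even unimodular lattices. We also find the exact range of weights: for $m\geq n$, theta series account for the cusp forms of all levels if and only if $m>3n$, or $m=3n$ and $n$ is even.
\end{abstract}
\maketitle

\section{Introduction}
Once a space of theta series is known to be stable under Hecke operators, one wants to know which modular forms it contains. This is Eichler's basis problem. In degree one it was studied by Eichler \cite{Eic} and Waldspurger \cite{Wal}. For Siegel modular forms, B\"ocherer \cite{Bo1,Bo2} solved it in level one, and B\"ocherer, Katsurada and Schulze-Pillot \cite{BKS} treated cusp forms of large weight and square-free level. See \cite{Fre,BS,Mul} for Siegel Eisenstein series, paramodular forms and forms for the Weil representation. In the Hermitian setting, Bouganis and Psyroukis \cite{BP} recently proved Hecke stability for arbitrary level and class number. In this paper we solve the basis problem in that generality, for non-cuspidal as well as cuspidal forms.

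Let $K$ be an imaginary quadratic field of discriminant $-d_K$, and let $(V,\tau)$ be a positive definite Hermitian space over $K$ of dimension $m$. An $\OO_K$-lattice $\LL\subset V$ has \emph{level dividing} $N$ if $\tau(x,x)\in\Z$ on $\LL$ and $N\tau(x,x)\in\Z$ on its trace dual $\LL^\vee$. Its adelic theta series $\theta_{\LL}$ of degree $n$ then lies in the space $\MM_n(N)$ of modular forms of weight $m$ and level $\Gamma_0(N)$ on $\un(n,n)_\A$. Both depend on an auxiliary Hecke character $\chi$, fixed in Section \ref{prelim}. We put
\[
\Theta^n(V,N):=\operatorname{span}_\C\{\theta_\LL\mid \LL\subset V\text{ has level dividing }N\}.
\]
This is a finite sum of the spaces $\Theta^n(\mathrm{Gen}(\LL,\tau))$ of \cite{BP}.

A form $F$ has Fourier coefficients $c_F(T,g)$, indexed by Hermitian matrices $T\geq0$ and finite adeles $g\in\un(n,n)_\hh$. For a finite idele $t$ of $K$, let $[t]:=\diag(t,1_{n-1},\bar t^{-1},1_{n-1})$. We write $\MM_n^\flat(N)$ for the space of $F\in\MM_n(N)$ such that
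\begin{equation}\label{flat}
c_F\big(\diag(0,T),[t]g\big)=\chi(t)|t|_K^{m/2}\,c_F\big(\diag(0,T),g\big)
\end{equation}
for all $t$, all $g$ and all $T$ of size $n-1$. Cusp forms satisfy \eqref{flat} trivially, and theta series satisfy it by inspection. Our main result is that there is no other condition.

\begin{theorem}\label{main}
Let $n,N\geq1$ and $m>3n$, and suppose that $V$ contains a lattice of level dividing $N$. Then
\[
\Theta^n(V,N)=\MM^\flat_n(N).
\]
In particular, $\Theta^n(V,N)$ does not depend on $V$ and contains all cusp forms in $\MM_n(N)$.
\end{theorem}

The standard space $K^m$ satisfies the hypothesis whenever $d_K\mid N$, and for every $N$ when $4\mid m$. Condition \eqref{flat} cannot be omitted: for $n=N=1$ it singles out one line in a space of Eisenstein series whose dimension is the class number. It does disappear for classical forms of level one. Recall that the classical theta series of $\LL$ is $\sum_{x\in\LL^n}e(\tr(\tau[x]Z))$, where $\tau[x]$ is the Gram matrix of $x$.

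\begin{corollary}\label{classical}
Let $m>3n$ and $4\mid m$. Let $F$ be holomorphic on the Hermitian upper half-space of degree $n$, and at the cusp if $n=1$. Suppose that
\[
F(\gamma Z)=\det(\gamma)^{-m/2}\det(cZ+d)^mF(Z)\qquad\text{for all }\gamma=\sm{a&b\\c&d}\in\un(n,n)(\OO_K).
\]
Then $F$ is a linear combination of classical theta series of $\OO_K$-lattices of rank $m$ that are even unimodular over $\Z$.
\end{corollary}

For example, together with the computations of \cite{HKN}, this shows that over $\Q(\sqrt{-3})$ the cusp forms of degree $3$ and weight $12$ form a space of dimension one.

The closest earlier result known to us is due to Lanphier and \"Urti\c{s} \cite{LU}, who show that cusp forms of sufficiently high weight are spanned by theta functions. There is also the point of view of theta lifting, where the non-vanishing criteria of \cite{Li,GQT,Yam} decide whether a cuspidal representation meets the theta functions of \emph{some} Schwartz function. Like these works, we use the doubling method and the Siegel--Weil formula. Two further steps are needed for Theorem \ref{main}.

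The first is to pass from arbitrary Schwartz functions to lattices of the given level, a question raised for quadratic forms in \cite{BFS}. We do this in Section \ref{level}, for all $m$ and $n$, by adapting Howe's lattice model argument \cite[Chapter 5]{MVW}. The local statement is of the same kind as the invariance theorems and the weight enumerator conjecture of Nebe, Rains and Sloane \cite{NRS}. The second step is to prescribe the boundary values of a theta function in every corank. For this we use Howe's notion of rank \cite{How} in Section \ref{sections}. The bound $3n$ appears there, and it appears again in Section \ref{doubling} as the range where the relevant $L$-value cannot vanish.

It remains to ask whether the bound on the weight is needed. There are no cusp forms of weight $m<n$, and for all other weights we have the following answer.

\begin{theorem}\label{sharp}
Let $m\geq n\geq1$. The following are equivalent.
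\begin{enumerate}
\item For every multiple $N$ of $d_K$, every cusp form in $\MM_n(N)$ is a linear combination of theta series of positive definite Hermitian lattices of rank $m$, of any levels.
\item Either $m>3n$, or $m=3n$ and $n$ is even.
\end{enumerate}
If \textup{(2)} fails, then for some $N$ there is a non-zero cusp form in $\MM_n(N)$ which is orthogonal to all these theta series.
\end{theorem}

The parity condition comes from Hilbert reciprocity. When $m=3n$ and $n$ is even, our proof may raise the level, and we do not decide whether this is necessary.

\begin{notation}
The subscripts $\A$, $\hh$, $p$ and $\infty$ denote adelic, finite adelic, $p$-adic and real points. For a finite set $S$ of primes, $G_S:=\prod_{p\in S}G_p$, and $[G]:=G_\Q\backslash G_\A$. We write $a^*=\bar a^{\,t}$, $\Her_n$ for the Hermitian matrices of size $n$, $H$ for the hyperbolic plane, and $\mathrm S(X)$ for the Schwartz space of $X$. The quadratic character of $K/\Q$ is $\eta$. Finally, $e(z)=\exp(2\pi iz)$, and $\psi$ is the character of $\A/\Q$ with $\psi_\infty=e$.
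\end{notation}

\noindent\textbf{Statement on the use of AI.} This paper was written by an AI model. Its proofs have not been checked by a human referee.

\section{Preliminaries}\label{prelim}
For a matrix $g=\sm{a&b\\c&d}$ with blocks of size $n$, put $g^\dagger:=\sm{d^*&-b^*\\-c^*&a^*}$. Then $G_n:=\un(n,n)$ is defined by $gg^\dagger=1$. It contains
\[
\mm(a):=\sm{a&0\\0&(a^*)^{-1}},\qquad \nn(b):=\sm{1&b\\0&1},\qquad \nn^-(b):=\sm{1&0\\b&1},\qquad J:=\sm{0&-1\\1&0},
\]
for $a\in\GL_n(K)$ and $b\in\Her_n$. We fix a unitary Hecke character $\chi$ of $K$ which restricts to $\eta^m$ on $\A^\times$. Write $\chi_\infty(z)=(z/|z|)^{m_0}$, and set
\[
\mathbf j(g,Z):=\det(g)^{-(m+m_0)/2}\det(cZ+d)^m.
\]
The normalisation of \cite{Shi,BP} has $m_0=-m$. For Corollary \ref{classical} we take $\chi=1$.

\begin{defn}
Let $\MM_n$ be the space of functions $F$ on $[G_n]$ that are right invariant under an open subgroup of $G_{n,\hh}$ and have absolutely convergent expansions
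\[
F(gy)=\mathbf j(y,i1_n)^{-1}\sum_{T\geq0}c_F(T,g)\,e\big(\tr(T\cdot y(i1_n))\big),\qquad g\in G_{n,\hh},\ y\in G_{n,\infty}.
\]
Let $\MM_n^\flat$ be the subspace defined by \eqref{flat}. The space $\CS_n$ of cusp forms is defined by $c_F(T,g)=0$ for all singular $T$ and all $g$. We put $\MM_0=\CS_0=\C$.
\end{defn}

The group $G_{n,\hh}$ acts on these spaces by right translation. The representation $\CS_n$ is admissible and unitary, hence a direct sum of irreducible ones.

The Weil representation $\omega$ of $G_{n,\A}$ on $\mathrm S(V_\A^n)$, taken with respect to $\psi$ and $\chi$ \cite{Ku2}, satisfies
\begin{equation}\label{weil}
\omega(\mm(a))\phi(x)=\chi(\det a)|\det a|_K^{m/2}\phi(xa),\qquad \omega(\nn(b))\phi(x)=\psi(\tr(b\,\tau[x]))\phi(x),
\end{equation}
and $J$ acts by a multiple of the Fourier transform. For $h\in\un(V)_\A$ we put
\[
\theta(g,h;\phi):=\sum_{x\in V^n}(\omega(g)\phi)(h^{-1}x).
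\]
Until Section \ref{orthogonal}, $\phi$ lies in $\mathrm S(V_\hh^n)$ and is tacitly multiplied by the Gaussian $\exp(-2\pi\tr\tau[x])$. Then $\theta(\phi):=\theta(\cdot,1;\phi)$ belongs to $\MM_n$, and
\begin{equation}\label{coeff}
c_{\theta(\phi)}(T,g)=\sum_{\tau[x]=T}\omega(g)\phi(x).
\end{equation}
We write $\Theta^n(V)$ for the space of all $\theta(\phi)$. The series $\theta_\LL$ is $\theta(\phi)$ for the characteristic function $\phi$ of $\prod_p\LL_p^n$.

Let $D_p(N)$ be the group of integral elements of $G_{n,p}$ with $c\equiv0\pmod N$, and let $D(N):=\prod_pD_p(N)$.

\begin{lemma}\label{generators}
The group $D_p(N)$ is generated by the elements $\mm(a)$, $\nn(b)$ and $\nn^-(Nb)$, where $a\in\GL_n(\OO_{K,p})$ and $b$ is integral and Hermitian.
\end{lemma}
\begin{proof}
If the block $a$ of $g$ is invertible over $\OO_{K,p}$, then $g=\nn^-(ca^{-1})\mm(a)\nn(a^{-1}b)$. This always applies if $p\mid N$. If $p\nmid N$ splits, the group is $\GL_{2n}(\Z_p)$ and the claim is clear. Otherwise, multiply $g$ on both sides by elements $\mm(\cdot)$ so that $a\equiv\diag(1_k,0)$ modulo the maximal ideal. As $a^*c$ is Hermitian, the upper right block of $c$ vanishes modulo that ideal, so its lower right block is invertible. Then $\nn(\diag(0,1_{n-k}))g$ has invertible $a$-block.
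\end{proof}

Suppose that $\LL_p$ has level dividing $N$. By \eqref{weil} and the Fourier transform, the characteristic function of $\LL_p^n$ is fixed by $\nn(b)$ and $\nn^-(Nb)$, and $\mm(a)$ multiplies it by $\chi(\det a)$. So if some lattice of rank $m$ has level dividing $N$, there is a unique character $\kappa$ of $D(N)$ with these values on the generators. We define $\MM_n(N)$ to be the $\kappa$-eigenspace of $D(N)$ in $\MM_n$.

The lattice $\OO_K^m$ has level $d_K$. If $4\mid m$, then $K^m$ is locally a sum of hyperbolic planes at every prime. Each plane contains the level one lattice spanned by isotropic vectors $x,y$ with $\tau(x,y)=1/\sqrt{-d_K}$. This justifies the examples following Theorem \ref{main}.

We now turn to the Siegel operators. For $0\leq j\leq n$, let $Q_j\subset G_n$ be the stabiliser of the span of the first $n-j$ basis vectors. Then $Q_j=Q_j^0\rtimes G_j$, where $Q_j^0$ is the product of $\GL_{n-j}(K)$ and the unipotent radical. If $q\in Q_j^0$ has linear part $a$, we put $\lambda(q):=\chi(\det a)|\det a|_K^{m/2}$.

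For $F\in\MM_n$ and $g\in G_{n,\hh}$, applying Siegel's operator $n-j$ times to the translate of $F$ by $g$ gives a form $\Phi_jF(g)\in\MM_j$. Its coefficients are
\[
c_{\Phi_jF(g)}(T,g')=c_F(\diag(0_{n-j},T),g'g).
\]
We put $\Phi_{-1}:=0$. For a $G_{j,\hh}$-submodule $\sigma\subset\MM_j$, let $\II(\sigma)$ be the space of smooth functions $B:G_{n,\hh}\to\sigma$ such that
\[
B(qg'g)=\lambda(q)\sigma(g')B(g),\qquad q\in Q^0_{j,\hh},\ g'\in G_{j,\hh}.
\]
For a function $\phi$ on $V^n$, let $\res\phi(x):=\phi(0,x)$ for $x\in V^j$.

\begin{lemma}\label{siegel}
\textup{(1)} We have $\Theta^n(V)\subset\MM_n^\flat$ and $\Phi_j\theta(\phi)(g)=\theta(\res\omega(g)\phi)$.

\textup{(2)} If $F\in\MM^\flat_n$, then $\Phi_jF\in\II(\MM_j)$. If also $\Phi_{j-1}F=0$, then $\Phi_jF\in\II(\CS_j)$.
\end{lemma}
\begin{proof}
Since $V$ is definite, $\tau[x]=\diag(0_{n-j},T)$ forces the first $n-j$ entries of $x$ to vanish. So (1) follows from \eqref{weil} and \eqref{coeff}.

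Let $Q_j^1\subset Q_j^0$ be defined by $\det a=1$. For any $F\in\MM_n$, automorphy makes $\Phi_jF$ left invariant under $Q^1_{j,\Q}$. By strong approximation it is left invariant under $Q^1_{j,\hh}$. For $j<n$, this group and the elements $[t]$ generate $Q^0_{j,\hh}$, which gives the first claim of (2). The second holds because every singular $T$ is $\GL_j(K)$-equivalent to a matrix $\diag(0,T')$.
\end{proof}

\section{Theta series of a given level}\label{level}
In this Section $m$ and $n$ are arbitrary. We show that a theta function which has level $N$ is already a combination of theta series of lattices of level dividing $N$. The question is local, so we fix $p$ and assume that $V_p$ contains a lattice of level dividing $N$.

For $x,y\in V_p^n$ put $x\cdot y:=\sum_i\tr_{K/\Q}\tau(x_i,y_i)$. The algebra $M_{2n}(K_p)$ acts from the right on $W:=V_p^n\times V_p^n$. The symplectic form
\[
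\langle(x,y),(x',y')\rangle:=x\cdot y'-y\cdot x'
\]
satisfies $\langle wr,w'\rangle=\langle w,w'r^\dagger\rangle$. For $C\subset W$, let $C^\perp:=\{w\mid\langle w,C\rangle\subset\Z_p\}$. We put
\[
R:=\left\{\sm{a&b\\c&d}\in M_{2n}(\OO_{K,p})\mid c\equiv0\bmod N\right\},\qquad R^-:=\{X\in R\mid X^\dagger=-X\},
\]
and $\varepsilon:=\diag(1_n,0)$. Thus $\varepsilon+\varepsilon^\dagger=1$ and $D_p(N)=\{g\in R\mid gg^\dagger=1\}$.

The Heisenberg group acts unitarily on $\mathrm S(V^n_p)$ through
\[
\rho_0(x,y)\phi(z):=\psi(y\cdot z)\phi(z+x),\qquad \rho(w):=\psi(\tfrac12\langle w\varepsilon,w\rangle)\rho_0(w).
\]
These operators satisfy $\omega(g)^{-1}\rho(w)\omega(g)=\rho(wg)$ and
\begin{equation}\label{heis}
\rho_0(w)\rho_0(w')=\psi(\langle w\varepsilon,w'\rangle)\rho_0(w+w'),\qquad \rho(w)\rho(w')=\psi(\tfrac12\langle w,w'\rangle)\rho(w+w').
\end{equation}

For $X\in R^-$ let $q_X(w):=\frac12\langle wX,w\rangle$. Then
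\begin{equation}\label{qX}
q_X(w+w')=q_X(w)+q_X(w')+\langle wX,w'\rangle,\quad q_X(wr)=q_{rXr^\dagger}(w),\quad q_{r-r^\dagger}(w)=\langle wr,w\rangle.
\end{equation}
We call $w$ \emph{isotropic} if $q_X(w)\in\Z_p$ for all $X\in R^-$. In that case, by \eqref{qX}, $wR$ consists of isotropic vectors and lies in $(wR)^\perp$. A \emph{Lagrangian} is an $R$-lattice $A=A^\perp$ consisting of isotropic vectors.

Any $R$-lattice $A=A\varepsilon\oplus A\varepsilon^\dagger$ with $A=A^\perp$ has the form $\LL^n\times(\LL^\vee)^n$. For $X=\sm{0&b\\c&0}$ we have $q_X(x,y)=\tr(c\,\tau[y])-\tr(b\,\tau[x])$, and the block diagonal elements of $R^-$ have the form $r-r^\dagger$. Hence the Lagrangians are exactly the $\LL^n\times(\LL^\vee)^n$ with $\LL$ of level dividing $N$. For such an $A$, the characteristic function $\phi_A$ of $\LL^n$ spans the space of vectors fixed by $\rho_0(A)$.

\begin{lemma}\label{witt}
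Let $r\in R^\times$ and $z\in R$ satisfy $rr^\dagger=1+z+z^\dagger$. Then there are $y,t\in R$ with
\[
yr^\dagger=tz^\dagger-1,\qquad t+t^\dagger+yy^\dagger=0,
\]
and $r+zy\in D_p(N)$.
\end{lemma}
\begin{proof}
The ring $R$ is finite over $\Z_p$, hence semiperfect. Over such a ring, every isometry between direct summands of a unimodular quadratic space extends to the whole space \cite{Fir}. For the maximal form parameter, this is a statement about unimodular Hermitian forms of the shape $f(x,x')+f(x',x)^\dagger$. We apply it to the left module $R^3$ with the form
\[
(x,x')=x_1x_1'^\dagger+x_2x_3'^\dagger+x_3x_2'^\dagger,\qquad f(x,x')=x_1\varepsilon x_1'^\dagger+x_2x_3'^\dagger.
\]
The vectors $v=(r,-1,z)$ and $v'=(1,0,z)$ have norm $1$, and both have inner product $z$ with $e_2=(0,1,0)$. Each of them forms a basis together with $e_2$ and $e_3=(0,0,1)$. So some isometry fixes $e_2$ and sends $v'$ to $v$.

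We have $(e_3,e_2)=1$ and $(e_3,v')=(e_3,e_3)=0$. The image of $e_3$ therefore has the form $(-y,t,1)$, is orthogonal to $v$, and has norm $0$. These are the two equations. Substituting them into $(r+zy)(r+zy)^\dagger$ gives $1+z(t+t^\dagger+yy^\dagger)z^\dagger=1$.
\end{proof}

\begin{lemma}\label{phase}
Let $A$ be a Lagrangian, let $\phi$ be a $\kappa$-eigenvector of $D_p(N)$, and put $c(w):=(\rho(w)\phi_A,\phi)$. If $r,z$ are as in Lemma \ref{witt} and $wz\in A$, then
\[
c(wr)=\psi(\tfrac12\langle wz,w\rangle)\,c(w).
\]
\end{lemma}
\begin{proof}
Since $\phi_A$ and $\phi$ have the same eigencharacter, $c$ is invariant under $D_p(N)$. Put $a:=wz$. As $ay\in A$, \eqref{heis} gives
\[
c(w)=c(wr+ay)=\psi\big(\tfrac12\langle ay\varepsilon,ay\rangle-\tfrac12\langle wr,ay\rangle\big)c(wr).
\]
Now $\langle wr,ay\rangle=\langle w,a(tz^\dagger-1)\rangle=\langle a,at\rangle-\langle w,a\rangle$. So the argument of $\psi$ is $q_X(a)+\frac12\langle w,wz\rangle$, where $X=t+y\varepsilon y^\dagger\in R^-$. Finally, $q_X(a)\in\Z_p$ because $a$ is isotropic.
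\end{proof}

\begin{proposition}\label{local}
The $\kappa$-eigenspace of $D_p(N)$ in $\mathrm S(V_p^n)$ is spanned by the functions $\phi_A$.
\end{proposition}
\begin{proof}
Fix a Lagrangian $A$ and an eigenvector $\phi$. Choose $M=p^kA$, $k\geq0$, such that $\rho_0(M)$ fixes $\phi$. Only finitely many Lagrangians $A'$ contain $M$. After subtracting a combination of these $\phi_{A'}$, we may assume that $\phi$ is orthogonal to all of them. We show that then $\phi=0$.

Let $c$ be as in Lemma \ref{phase}, and put $c_0(w):=(\rho_0(w)\phi_A,\phi)$. Both are supported on $M^\perp$, and $|c|=|c_0|$ is invariant under translation by $A$. Suppose $\phi\neq0$. The vectors $\rho(w)\phi_A$ span $\mathrm S(V^n_p)$, so $c\neq0$. Choose $w$ with $c(w)\neq0$ such that the right ideal $I:=\{r\in R\mid wr\in A\}$ has the least possible index.

We first make $w$ isotropic. For $X\in I\cap R^-$, Lemma \ref{phase} with $r=1$ and $z=X$ gives $q_X(w)\in\Z_p$. Hence $wX\mapsto\psi(q_X(w))$ is a well-defined character of $(wR^-+A)/A$. As $A=A^\perp$, it equals $\psi(-\langle\cdot,a\rangle)$ for some $a\in A$. By \eqref{qX} the vector $w+a$ is isotropic, and we replace $w$ by it.

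Let $A_1:=(A+wR^-)^\perp\subset A$. For $a\in A_1$ the vector $w+a$ is again isotropic. Put $C:=(w+a)R$ and $A':=(A\cap C^\perp)+C$. Then $A'^\perp=(A+C)\cap C^\perp=A'$, and $A'$ consists of isotropic vectors by \eqref{qX}. Since $C\subset M^\perp$, the Lagrangian $A'$ contains $M$. The vector $\sum_{u\in C/(C\cap A)}\rho_0(u)\phi_A$ is fixed by $\rho_0(A')$, so it is orthogonal to $\phi$. By \eqref{heis}, this says
\[
0=\sum_{r\in R/I}c_0(wr+ar)=\sum_{r\in R/I}\psi(-\langle wr\varepsilon r^\dagger,a\rangle)\,c_0(wr).
\]
We choose the representatives $r$ to include $1$, and to be units whenever $rR+I=R$. This is possible because $R$ is semilocal \cite[Lemma 6.4]{Bas}. By the minimality of $[R:I]$, the terms with $rR+I\neq R$ vanish.

Multiply by $\psi(\langle w\varepsilon,a\rangle)$ and integrate over $a\in A_1$. Since $A_1^\perp=A+wR^-$, we obtain
\begin{equation}\label{zero}
\sum_rc_0(wr)=0,
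\end{equation}
where $r$ runs over the unit representatives such that $r\varepsilon r^\dagger-\varepsilon=z+X$ for some $z\in I$ and $X\in R^-$. Adding this equation to its adjoint gives $rr^\dagger=1+z+z^\dagger$. Lemma \ref{phase} now yields
\[
c_0(wr)=\psi\big(-\tfrac12\langle wr\varepsilon r^\dagger,w\rangle+\tfrac12\langle wz,w\rangle\big)c(w)=\psi(-q_X(w))\,c_0(w)=c_0(w).
\]
The term $r=1$ occurs in \eqref{zero}, so the sum is a positive multiple of $c_0(w)\neq0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{descent}
If $V$ contains a lattice of level dividing $N$, then $\Theta^n(V,N)=\Theta^n(V)\cap\MM_n(N)$.
\end{corollary}
\begin{proof}
Let $\theta(\phi)\in\MM_n(N)$. Averaging over $D(N)$ against $\kappa^{-1}$, we may assume that $\phi$ is a $\kappa$-eigenvector. The eigenspace is the restricted tensor product of the local eigenspaces. By Proposition \ref{local}, it is spanned by characteristic functions of sets $\prod_p\LL_p^n$, where each $\LL_p$ has level dividing $N$ and almost all $\LL_p$ come from one fixed lattice. Each such family defines a global lattice.
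\end{proof}

In particular, $\Theta^n(V,N)$ is stable under the whole Hecke algebra of the pair $(D(N),\kappa)$ in $G_{n,\hh}$, including the primes dividing $N$.

\section{Local sections attached to a Hermitian space}\label{sections}
We keep $p$ fixed. Our aim is to write certain compactly supported functions as matrix coefficients of the Weil representation.

Let $I_k$ be the space of smooth functions $f$ on $G_{k,p}$ with $f(\nn(b)\mm(a)g)=\chi(\det a)|\det a|_K^{m/2}f(g)$. Let $I_k(V)$ be the submodule of functions $f_\phi(g):=\omega(g)\phi(0)$, for $\phi\in\mathrm S(V_p^k)$. It can be a proper submodule \cite{KS}. For $\xi\in\mathrm S(\Her_{k,p})$ we put
\[
\hat\xi(T):=\int\xi(b)\psi(\tr(bT))\,db,\qquad \xi*f:=\int\xi(b)f(\,\cdot\,\nn(b))\,db.
\]
Let $\Omega_k$ be the set of Gram matrices of $K_p$-linearly independent $k$-tuples in $V_p$. The map $x\mapsto\tau[x]$ is submersive on such tuples, so $\Omega_k$ is open.

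\begin{lemma}\label{rank}
If $\hat\xi$ is supported in $\Omega_k$, then $\xi*I_k\subset I_k(V)$.
\end{lemma}
\begin{proof}
The contragredient of $I_k$ is again induced from a character of the Siegel parabolic, and the pairing is $\int f(J\nn(b))f'(J\nn(b))\,db$. By admissibility, it suffices to show that any $f'$ annihilating $I_k(V)$ also annihilates $\xi*I_k$.

Up to a non-zero constant, $f_\phi(J\nn(b))=\int\phi(x)\psi(\tr(b\,\tau[x]))\,dx$. By submersivity, every function in $C_c^\infty(\Omega_k)$ is the push-forward of some $\phi$. Given $b_0$, apply this to $\hat\xi(T)\psi(-\tr(b_0T))$. By Fourier inversion we obtain $\phi$ with $f_\phi(J\nn(b))=\xi(b_0-b)$. Therefore
\[
\int\xi(b)f'\big(J\nn(b_0)\nn(-b)\big)\,db=0\qquad\text{for all }b_0.
\]
The big cell is dense, so $\int\xi(b)f'(\,\cdot\,\nn(-b))\,db=0$. This is the required statement.
\end{proof}

Let $0\leq j\leq n$. We recall the doubling embedding $\iota:G_n\times G_j\to G_{n+j}$, in which the sign of the form is reversed on the second factor; see \cite{HKS,GQT}. It satisfies $\iota(1,\nn(b))=\nn(\diag(0_n,-b))$. There is a rational element $\delta\in G_{2j}\subset G_{n+j}$ such that, for $\phi_1\in\mathrm S(V_p^n)$, $\phi_2\in\mathrm S(V_p^j)$ and $f\in I_{n+j}$,
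\begin{align}
\omega(\iota(g,g'))(\phi_1\otimes\bar\phi_2)&=\chi(\det g')\,\omega(g)\phi_1\otimes\overline{\omega(g')\phi_2},\label{d1}\\
f_{\phi_1\otimes\bar\phi_2}(\delta\iota(g,1))&=(\res\omega(g)\phi_1,\phi_2),\label{d2}\\
f(\delta\iota(g',g')\,\cdot\,)&=\chi(\det g')f(\delta\,\cdot\,).\label{d3}
\end{align}
The coset of $\delta$ corresponds to the maximal isotropic subspace spanned by the first $n-j$ basis vectors and the diagonal. By Witt's theorem, its $G_{n,p}$-orbit is the open set of maximal isotropic subspaces meeting the second factor trivially. Its stabiliser in $G_{n,p}$ is $Q^0_{j,p}$.

Let $\mathcal C_p$ be the space of smooth functions $\alpha$ on $G_{n,p}$ which satisfy $\alpha(qg)=\lambda(q)\alpha(g)$ for $q\in Q^0_{j,p}$ and have compact support modulo $Q^0_{j,p}$. Extending by zero from the open orbit, we see that every $\alpha\in\mathcal C_p$ equals $f(\delta\iota(\cdot,1))$ for some $f\in I_{n+j}$.

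\begin{defn}
A non-singular $T\in\Her_{j,p}$ is \emph{good} for $V_p$ if $T\oplus H^n$ embeds isometrically in $V_p$. The empty matrix is allowed when $j=0$.
\end{defn}

Hermitian spaces over $K_p$ are classified by their dimension and their determinant modulo norms. So the good matrices form an open set, and
\begin{equation}\label{allgood}
\text{every non-singular }T\in\Her_{j,p}\text{ is good if }m>2n+j.
\end{equation}

\begin{proposition}\label{coefficients}
Let $\alpha\in\mathcal C_p$, and let $\xi\in\mathrm S(\Her_{j,p})$ be such that $\hat\xi$ is supported on good matrices. Then the function $\alpha^\xi\in\mathcal C_p$ defined by
\[
\alpha^\xi(g):=\int\xi(b)\alpha(\nn(b)g)\,db
\]
is a finite sum of functions $g\mapsto(\res\omega(g)\phi_1,\phi_2)$.
\end{proposition}
\begin{proof}
Write $\alpha=f(\delta\iota(\cdot,1))$. By \eqref{d3} we have $\alpha^\xi=f_1(\delta\iota(\cdot,1))$, where
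\[
f_1=\int\xi(b)f\big(\,\cdot\,\nn(\diag(0_n,b))\big)\,db.
\]
The function $f$ is fixed by $\nn(\Lambda)$ for some lattice $\Lambda\subset\Her_{n+j,p}$. Averaging over $\Lambda$ gives $f_1=\xi_1*f$. Here $\hat\xi_1(T)=\hat\xi(T_2)$ on the dual lattice of $\Lambda$, where $T_2$ is the lower right $j\times j$ block of $T$, and $\hat\xi_1=0$ elsewhere.

If $T_2$ is good, then $T$ is equivalent to $T_1\oplus T_2$ for some possibly singular $T_1$ of size $n$. Every such $T_1$ is the Gram matrix of $n$ independent vectors in $H^n$. Hence $T\in\Omega_{n+j}$. Lemma \ref{rank} gives $f_1\in I_{n+j}(V)$, and we conclude by \eqref{d2}.
\end{proof}

\section{The doubling integral and the standard $L$-function}\label{doubling}
We now return to the global setting. For $f\in\CS_j$, $\phi_1\in\mathrm S(V^n_\hh)$ and $\phi_2\in\mathrm S(V^j_\hh)$, we define
\begin{align*}
\theta^*(\phi_2,f)(h)&:=\int_{[G_j]}f(g')\overline{\theta(g',h;\phi_2)}\,dg',\\
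\TT(\phi_1,\phi_2,f)(g)&:=\int_{[\un(V)]}\theta(g,h;\phi_1)\,\theta^*(\phi_2,f)(h)\,dh.
\end{align*}
The last integral is a finite sum, so $\TT(\phi_1,\phi_2,f)\in\Theta^n(V)$. By Lemma \ref{siegel},
\begin{equation}\label{phiT}
\Phi_j\TT(\phi_1,\phi_2,f)(g)=\TT(\res\omega(g)\phi_1,\phi_2,f).
\end{equation}
On the right both Schwartz functions have degree $j$. This case is computed by the Rallis inner product formula, which we recall in the form we need.

Let $j\geq1$ and $m\geq2j$, and let $\sigma\subset\CS_j$ be irreducible. It generates a cuspidal representation whose archimedean component is the holomorphic discrete series of weight $m$. For a sufficiently large finite set $S$ of primes, let $L^S(s,\sigma)$ be the standard Euler product of $\sigma$ twisted by $\chi^{-1}$. It has degree $2j$ over $K$ and centre $s=\frac12$.

Put $s_0:=m/2-j$. For $\phi_1,\phi_2\in\mathrm S(V_\hh^j)$, let $\Psi_s$ be the standard section, in the representation of $G_{2j,\A}$ unitarily induced from $\chi|\det|_K^s$, with $\Psi_{s_0}=f_{\phi_1\otimes\bar\phi_2}$.

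\begin{proposition}\label{rallis}
Suppose that outside $S$ the field $K$ and the character $\chi$ are unramified, $f\in\sigma$ is spherical, and $\phi_1,\phi_2$ are both the characteristic function of $\LL_p^j$ with $\LL_p$ self-dual. Then
\[
\TT(\phi_1,\phi_2,f)=C\,\big[L^S(s+\tfrac12,\sigma)Z_S(s)\big]_{s=s_0},\qquad Z_S(s):=\int_{G_{j,S}}\Psi_s(\delta\iota(g,1))\,\sigma(g)^{-1}f\,dg.
\]
Both factors are understood by meromorphic continuation, and $C\neq0$ does not depend on $\phi_1,\phi_2,f$.
\end{proposition}
\begin{proof}
As $V$ is anisotropic, the Siegel--Weil formula (\cite{Ich}; see \cite[Theorem 7.1]{GQT}) says that the Eisenstein series $E(\cdot,\Psi_s)$ is holomorphic at $s_0$. Its value there is a fixed non-zero multiple of $\int_{[\un(V)]}\theta(\cdot,h;\phi_1\otimes\bar\phi_2)\,dh$. By \eqref{d1}, up to this constant, $\TT(\phi_1,\phi_2,f)(g_1)$ is the value at $s_0$ of
\[
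\int_{[G_j]}E(\iota(g_1,g_2),\Psi_s)\chi(\det g_2)^{-1}f(g_2)\,dg_2=\int_{G_{j,\A}}\Psi_s(\delta\iota(g,1))f(g_1g^{-1})\,dg.
\]
This equality is the basic identity of \cite{GPR}, valid for large $\mathrm{Re}(s)$.

The primes outside $S$ contribute $L^S(s+\frac12,\sigma)\prod_{i=1}^{2j}L^S(2s+i,\eta^{m+i})^{-1}$ by \cite[Section 3]{Li}. The product over $i$ is finite and non-zero at $s_0$.

At infinity, $f$ and the Gaussian $\phi_\infty$ span the same one-dimensional lowest type of the same discrete series. The archimedean integral therefore acts on $f$ by a scalar. It converges near $s_0$, and its value there is a non-zero multiple of $\int|(\omega(g)\phi_\infty,\phi_\infty)|^2dg$.
\end{proof}

\begin{lemma}\label{nonvanishing}
If $m\geq3j$ and $S$ is sufficiently large, then $L^S(s,\sigma)$ is holomorphic and non-zero at $s_0+\frac12$.
\end{lemma}
\begin{proof}
Extend the cuspidal representation generated by $\sigma$ to a cohomological cuspidal representation of $\mathrm{GU}(j,j)$; see \cite{LS}. By Shin's theorem \cite{Shn}, it has a base change to $\GL_{2j}(K_\A)$ which is an isobaric sum of conjugate self-dual discrete representations. The base change is compatible with almost all local components and with the infinitesimal character.

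Twist by $\chi^{-1}$. By \cite{MW}, the summands are Speh representations attached to unitary cuspidal representations $\pi_i$ and integers $d_i\geq1$. Thus
\[
L^S(s,\sigma)=\prod_i\prod_{k=1}^{d_i}L^S\big(s+\tfrac{d_i+1}2-k,\pi_i\big).
\]
At one complex embedding of $K$, the infinitesimal character consists of the numbers
\[
\pm\big(\tfrac{m+1}2-k\big),\qquad 1\leq k\leq j.
\]
These form two strings of length $j$ with step $1$, at distance $m+1-2j\geq2$ from each other. The $i$-th summand contributes strings of length $d_i$ with step $1$, so $d_i\leq j$. No $\pi_i$ is the trivial character, since its string would be centred at $0$.

At $s=s_0+\frac12$, every argument in the product is at least $1+(m-3j)/2\geq1$. By Jacquet and Shalika \cite{JS}, every factor is finite and non-zero there.
\end{proof}

\section{Theta series and the Siegel operator}\label{proof}
In this Section we construct theta functions with prescribed boundary values, and we deduce the positive results of the Introduction. Note that every irreducible $\sigma\subset\CS_j$ contains a form $f$ with $c_f(T,1)\neq0$ for some $T>0$.

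\begin{proposition}\label{onto}
Let $0\leq j\leq n$ and $m\geq3j$, and let $\sigma\subset\CS_j$ be irreducible. Suppose that $c_f(T,1)\neq0$ for some $f\in\sigma$ and some $T$ which is good for every $V_p$. Then $\II(\sigma)\subset\Phi_j\Theta^n(V)$.
\end{proposition}
\begin{proof}
Let $B\in\II(\sigma)$. Choose $S$ so large that Proposition \ref{rallis} and Lemma \ref{nonvanishing} apply, and so that $B$ is right invariant under $D_p(1)$ for $p\notin S$. The vectors of $\sigma$ that are spherical outside $S$ form an irreducible $G_{j,S}$-module $\sigma_S$. It contains $f$ and the values of $B$ on $G_{n,S}$.

For $p\in S$, choose $\xi_p$ such that $\hat\xi_p$ is supported on good matrices and $\hat\xi_p(T)=1$. Put $\xi:=\otimes_p\xi_p$ and
\[
f_\xi:=\int\xi(b)\sigma(\nn(b))f\,db\in\sigma_S.
\]
Then $c_{f_\xi}(T,1)=c_f(T,1)$, so $f_\xi\neq0$.

The map $\beta\mapsto\int\beta(g')\sigma(g')^{-1}f_\xi\,dg'$ from $C_c^\infty(G_{j,S})$ to $\sigma_S$ is non-zero and commutes with right translation, so it is surjective. Moreover, $\bigotimes_{p\in S}\mathcal C_p$ is the unnormalised induction of $\lambda\otimes C_c^\infty(G_{j,S})$ from $Q_{j,S}$ to $G_{n,S}$. Since induction is exact, there is $\alpha\in\bigotimes_{p\in S}\mathcal C_p$ such that, for $g\in G_{n,S}$,
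\begin{equation}\label{B}
B(g)=\int_{G_{j,S}}\alpha(g'g)\sigma(g')^{-1}f_\xi\,dg'=\int_{G_{j,S}}\alpha^\xi(g'g)\sigma(g')^{-1}f\,dg'.
\end{equation}

By Proposition \ref{coefficients}, $\alpha^\xi(g)=\sum_i(\res\omega(g)\phi_{1,i},\phi_{2,i})$ for finitely many Schwartz functions at $S$. Extend these by the standard functions outside $S$, and put
\[
F:=\sum_i\TT(\phi_{1,i},\phi_{2,i},f)\in\Theta^n(V).
\]
Fix $g\in G_{n,S}$. We compute $\Phi_jF(g)$ by \eqref{phiT} and Proposition \ref{rallis}, adding the sections over $i$ before integrating. At $s_0$ their sum restricts to the function $g'\mapsto\alpha^\xi(g'g)$, which has compact support on $G_{j,S}$. The support of a standard section does not depend on $s$. So $Z_S(s)$ is entire, and $Z_S(s_0)=B(g)$ by \eqref{B}. Thus
\[
\Phi_jF(g)=C\,L^S(s_0+\tfrac12,\sigma)\,B(g).
\]
For $j=0$ the same identity holds without the $L$-value, directly from \eqref{phiT}. By Lemma \ref{siegel} and the Iwasawa decomposition outside $S$, the identity extends to all $g\in G_{n,\hh}$. The constant is non-zero by Lemma \ref{nonvanishing}.
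\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $j\leq n$ we have $m>2n+j\geq3j$. By \eqref{allgood} and Proposition \ref{onto},
\begin{equation}\label{surj}
\II(\CS_j)\subset\Phi_j\Theta^n(V),\qquad 0\leq j\leq n.
\end{equation}
Let $F\in\MM^\flat_n$ satisfy $\Phi_{j-1}F=0$. By Lemma \ref{siegel} and \eqref{surj}, there is $\theta\in\Theta^n(V)$ with $\Phi_j(F-\theta)=0$. Doing this for $j=0,1,\ldots,n$ in turn, and noting that $\Phi_n$ is injective, we obtain
\[
\MM^\flat_n=\Theta^n(V).
\]
Now intersect with $\MM_n(N)$ and apply Corollary \ref{descent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
Take $V=K^m$, $N=1$ and $\chi=1$, so that $\kappa=1$. By strong approximation, $G^0:=G_{n,\Q}D(1)\subset G_{n,\hh}$ is a normal subgroup containing the kernel of $\det$. By Hilbert's Theorem 90 and Lemma \ref{generators}, the map $t\mapsto[t]$ identifies the class group $K_\hh^\times/K^\times\widehat\OO_K^\times$ with $G_{n,\hh}/G^0$. The classical forms in the statement correspond to the elements of $\MM_n(1)$ supported on $G^0G_{n,\infty}$. We must show that each of these agrees on that set with an element of $\Theta^n(V,1)$.

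Let $F$ be such a form, with $\Phi_{j-1}F=0$ and $j<n$. We have $\Phi_jF([t]g)=|t|_K^{m/2}\Phi_jF(g)$ for $t\in K^\times$ by automorphy. The same holds for $t\in\widehat\OO_K^\times$, because $G_{n,\hh}=Q_{j,\hh}D(1)$ and $[t]\in D(1)$ is central in $Q_{j,\hh}$ modulo $Q^1_{j,\hh}$. Hence the sum
\[
B(g):=\sum_t|t|_K^{-m/2}\Phi_jF([t]g)
\]
over the class group is a well-defined element of $\II(\CS_j)$, fixed by $D(1)$.

By \eqref{surj}, averaging over $D(1)$ and Corollary \ref{descent}, we have $B=\Phi_j\theta$ with $\theta\in\Theta^n(V,1)$. For $g\in G^0$ only the trivial class contributes to the coefficient of $\theta$ at $(\diag(0_{n-j},T),g)$, so this coefficient agrees with that of $F$. Multiplying $F-\theta$ by the characteristic function of $G^0G_{n,\infty}$ therefore gives a form of the same kind which is killed by $\Phi_j$. After $n$ steps we reach a cusp form, and Theorem \ref{main} applies.
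\end{proof}

\begin{proof}[Proof that \textup{(2)} implies \textup{(1)} in Theorem \ref{sharp}]
By Theorem \ref{main}, we may assume that $m=3n$ with $n$ even. Let $\sigma\subset\CS_n$ be irreducible, and choose $f\in\sigma$ and $T>0$ with $c_f(T,1)\neq0$. Put $V:=T\oplus1_{2n}$. Since $\det H^n=(-1)^n=1$, we have $V_p\cong T\oplus H^n$ for every $p$. Proposition \ref{onto} with $j=n$ gives $\sigma\subset\Theta^n(V)$.

A cusp form of level $N$ therefore lies in a finite sum of spaces $\Theta^n(V_i)$. Choose a multiple $N'$ of $N$ such that each $V_i$ contains a lattice of level dividing $N'$. Average over $D(N')$ against $\kappa^{-1}$ and apply Corollary \ref{descent}.
\end{proof}

\section{Cusp forms orthogonal to all theta series}\label{orthogonal}
In this final Section we construct the counterexamples needed for Theorem \ref{sharp}. They are theta series of smaller rank, with a harmonic coefficient and a Hecke character.

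Let $n\leq r\leq m$ and $k:=m-r$. Let $U=K^r$ carry the standard form. Let $\mu$ be a unitary Hecke character of $K$ with
\begin{equation}\label{mu}
\mu|_{\A^\times}=\eta^k,\qquad \mu_\infty(z)=(z/|z|)^{-k}.
\end{equation}
We use the Weil representation on $\mathrm S(U_\A^n)$ attached to $\chi\mu$. For $x\in U^n=M_{r,n}(K)$, let $x'$ be its top $n\times n$ block, and put
\[
\varphi_\infty(x):=\det(x')^k\exp(-2\pi\tr(x^*x)).
\]
The polynomial $\det(x')^k$ is pluriharmonic, so $\varphi_\infty$ is a lowest weight vector of scalar type \cite{KV}. Its factor of automorphy is determined by the action of the Siegel parabolic, and by \eqref{weil} and \eqref{mu} it equals $\mathbf j$. Hence all theta functions with archimedean component $\varphi_\infty$ lie in $\MM_n$. They lie in $\CS_n$ if $k>0$.

If $\mu$ is unramified above $p$, let $\varphi_p$ be the characteristic function of $M_{r,n}(\OO_{K,p})$. Otherwise, let $\varphi_p(x):=\mu_p(\det x')^{-1}$ if $x$ is integral and $x'\in\GL_n(\OO_{K,p})$, and let $\varphi_p(x):=0$ elsewhere. Put $\varphi:=\otimes_v\varphi_v$. The function $\varphi_p$ is fixed by the integral $\nn(b)$, and $\mm(a)$ multiplies it by $\chi(\det a)$ for $a\in\GL_n(\OO_{K,p})$. By smoothness and Lemma \ref{generators}, there is a multiple $N$ of $d_K$ such that
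\[
\theta(\cdot,h;\varphi)\in\MM_n(N)\qquad\text{for all }h\in\un(U)_\A.
\]

\begin{proposition}\label{reciprocity}
Suppose that $n\leq r<m$, $m-r\equiv2\pmod4$ and $m+r\leq4n$. Then some $\MM_n(N)$ contains a non-zero cusp form orthogonal to $\Theta^n(V)$ for every $V$.
\end{proposition}
\begin{proof}
Fix a split prime $\ell$. Choose a character $\nu$ of $[\un(1)]$ such that $\nu_\infty(t)=t^{-k/2}$ and $\nu_p$ is trivial on the maximal compact subgroup for all $p\neq\ell$. This is possible because the roots of unity of $K$ embed in the maximal compact subgroup at $\ell$. Then $\mu(z):=\nu(z/\bar z)$ satisfies \eqref{mu}, and $\mu_p=1$ at every non-split prime.

Let $F:=\theta(\cdot,1;\varphi)$. Its component at $g=1$ is the product of the classical theta series of $\OO_K^{r-n}$ and
\[
\sum_{x'\in M_n(K)}\varphi_\hh\sm{x'\\0}\det(x')^k\,e(\tr(x'^*x'Z)).
\]
Since $\mu_\hh(u)=u^k$ for $u\in\OO_K^\times$, the coefficient of this series at $1_n$ is the number of unitary matrices in $M_n(\OO_K)$. So $F\neq0$.

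Suppose that $F$ is not orthogonal to $\Theta^n(V)$, and let $p$ be non-split. As $\mu_p=1$, the Petersson product gives a non-zero $G_{n,p}$-invariant functional on the Weil representation of $V_p\oplus(-U_p)$, taken with respect to the trivial character.

We use the conservation relation \cite{SZ}: for an irreducible representation of $G_{n,p}$, the dimensions of first occurrence in the two Witt towers of even-dimensional Hermitian spaces add up to $4n+2$. The trivial representation occurs in dimension $0$ in the split tower. It therefore first occurs in the other tower in dimension $4n+2>m+r$. Hence $V_p\oplus(-U_p)$ is split.

It follows that the rational number
\[
(-1)^{(m+r)/2}\det\big(V\oplus(-U)\big)=(-1)^{(m-r)/2}\det V=-\det V
\]
is a norm from $K_p$ for every finite $p$. It is negative, which contradicts Hilbert reciprocity.
\end{proof}

\begin{proposition}\label{Lvalue}
The conclusion of Proposition \ref{reciprocity} also holds if $n\leq m<2n$, and if $m=3n-1$ with $n$ odd.
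\end{proposition}
\begin{proof}
Take $r=n$, and let $\mu$ satisfy \eqref{mu} and be non-trivial on $\un(1)_\A$. Put
\[
F:=\int_{[\un(U)]}\theta(\cdot,h;\varphi)\,\mu(\det h)^{-1}dh\in\MM_n(N).
\]
The stabiliser in $\un(U)$ of a singular $x\in U^n$ is the unitary group of a non-zero subspace, on which $\mu\circ\det$ is non-trivial. So $F$ is a cusp form. Its coefficient at $(1_n,1)$ unfolds to a non-zero multiple of $\int_{\un(U)_\A}\varphi(h^{-1})\mu(\det h)^{-1}dh$. The integrand is a positive constant on the stabiliser of $\OO_K^n$ and vanishes elsewhere. So $F\neq0$.

Let $\sigma$ be an irreducible summand of the representation generated by $F$. Each $\sigma_p$ is a theta lift of the character $\mu_p\circ\det$. Put $E:=\{\frac{1-n}2,\frac{3-n}2,\ldots,\frac{n-1}2\}$. The description of supercuspidal supports of theta lifts (\cite{Ku1}, \cite[Chapter 3]{MVW}, and \cite{Min} at split primes) gives the following.
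\begin{enumerate}
\item[(a)] If $p=\mathfrak p\bar{\mathfrak p}$ splits, the support of $\sigma_p$ consists of the characters $\chi_{\mathfrak p}\mu_{\mathfrak p}^{\pm1}|\cdot|^{u}$, $u\in E$.
\item[(b)] If $n$ is odd, all exponents in the support of $\sigma_p$ are integers, for every $p$.
\item[(c)] $L^S(s,\sigma)=\prod_{u\in E}L^S(s+u,\mu)L^S(s+u,\mu^{-1})$.
\end{enumerate}

Suppose first that $m<2n$. At a split prime, every irreducible quotient of $\mathrm S(V_p^n)$ has $\chi_{\mathfrak p}|\cdot|^{(2n-m-1)/2}$ in its support \cite{Min}. Choose $p$ with $\mu_{\mathfrak p}\neq1$. By (a), $\sigma_p$ is not such a quotient, so $\sigma$ is orthogonal to $\Theta^n(V)$.

Now let $m=3n-1$ with $n$ odd. Then $k$ is odd, so $\mu$ restricts to $\eta$ and has root number $\pm1$. We may assume that it is $-1$. Indeed, the sign changes if we multiply $\mu$ by $\nu(z/\bar z)$, where $\nu$ is tamely ramified at one new inert prime and trivial at all other non-split places. By (c), $L^S(s,\sigma)$ then vanishes at $s_0+\frac12=\frac n2$.

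The local integrals in Proposition \ref{rallis} are holomorphic at $s_0$. To see this, note that the leading coefficient at a pole is an equivariant functional which vanishes on sections supported on the open $G_n\times G_n$-orbit. By the filtration of the degenerate principal series along the remaining orbits, this forces an exponent $\pm(s_0+\frac12)$ in the supercuspidal support of $\sigma_p$; see \cite{KR,HKS,Yam}. As $n/2$ is not an integer, (b) excludes this.

Proposition \ref{rallis} now gives $\|\theta^*(\phi,f)\|^2=(\TT(\phi,\phi,f),f)=0$ for all $\phi$ and all $f\in\sigma$. Evaluating $\theta^*(\phi,f)$ at $h=1$ shows that $\sigma$ is orthogonal to $\Theta^n(V)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
Suppose that (2) fails. If $n+2\leq m\leq3n-2$, let $r\geq n$ be minimal with $r\equiv m+2\pmod4$. Then $r\leq m-2$ and $r\leq n+3$. Since $m+r$ is even, $m+r\leq4n$, and Proposition \ref{reciprocity} applies. It also applies with $r=n+1$ when $m=3n-1$ and $n$ is even, and with $r=n$ when $m=3n$ and $n$ is odd. In every remaining case either $n\leq m<2n$, or $m=3n-1$ with $n$ odd. These are covered by Proposition \ref{Lvalue}.
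\end{proof}

\end{document}
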